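\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bernstein's problem via finite sets]{Poltoratski's criterion in
Bernstein's problem: a proof by interpolation on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poltoratski characterized the weights for which polynomials fail to be dense in
Bernstein's weighted uniform norm by a summability condition along a balanced
sequence of zero density. We give a short proof, for all lower semi-continuous
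weights, based on Chebyshev alternation, Lagrange interpolation and the Poisson
formula for a polynomial. It uses neither duality nor entire functions.
\end{abstract}

\maketitle

\section{Introduction}

Given a function $W\ge1$ on $\R$ that grows faster than every power of $|x|$,
let $C_W$ consist of the continuous functions $f$ with $f/W\to0$ at infinity,
and put
$$\|f\|=\sup_\R |f|/W.$$
Bernstein's problem \cite{Be} is to decide for which $W$ every element of $C_W$
is a limit of polynomials. The classical theory is presented in \cite{K,M}.

De Branges \cite{dB} showed that density fails exactly when
$\sum_{F(\la)=0}W(\la)/|F'(\la)|$ is finite for some entire function $F$ of a
suitable class. Poltoratski \cite{P} obtained a criterion, theorem \ref{main}
below, that involves only a sequence of real numbers.

We know of two routes to this criterion. The one in \cite{P} takes an extreme
annihilating measure, studies it by Clark theory and inner--outer
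factorization, and computes its masses by the Titchmarsh--Ulyanov theory of
$A$-integrals. A shorter route starts from the proof of de Branges' theorem by
Sodin and Yuditskii \cite{SY}, which covers semi-continuous weights and gives
$F$ of zero exponential type; see also its adaptation in
\cite[theorem 2.10]{BS}. The theorems of Hadamard and Lindel\"of then convert
$F$ into a sequence. Both routes construct a transcendental function and
control its growth, and the usual proof of the converse rests on the
Phragm\'en--Lindel\"of principle.

The proof below works with finite sets and needs none of these results. It has
two main steps. For necessity, we show that the alternation sets $X_n$ of the
best polynomial approximations to one rational function satisfy
$$\sum_{x\in X_n}\frac1{x-ir}\to0\quad\text{as $r\to\infty$, uniformly in $n$.}$$
The imaginary part of this relation says that a limit of the sets $X_n$ has
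zero density, and the real part then says that it is balanced. For sufficiency,
we remove end points from a long block of the sequence, one at a time, by a
convexity identity.

Several ingredients are borrowed. Approaching de Branges' theorem through a
Chebyshev extremal problem is the idea of \cite{SY}, the work closest to ours.
Lemma \ref{test} and the majorant $M$ in lemma \ref{sets} go back to M.~Riesz
and Mergelyan, see \cite{M}. Bakan \cite{B1,B2} studied limits of polynomials
with real zeros in this setting and restated de Branges' condition in terms of
a sequence of polynomials. The convexity identity is a form of the recurrence
for divided differences. Our contribution is the two steps above, which make
the theory of entire functions unnecessary.

\medskip\noindent The sections are arranged as follows.
\begin{itemize}
\item[\bf 2:] Weights, Lagrange's formula, characteristic sequences
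\item[\bf 3:] The criterion
\item[\bf 4.1--4.3:] Alternation sets and their limit (necessity)
\item[\bf 4.4--4.5:] Removing end points (sufficiency) and the main proof
\item[\bf 5:] Relation to the criteria of Bakan and de Branges
\end{itemize}

\section{Preliminaries}

\subsection{Semi-continuous weights}
As in \cite{P}, a \emph{weight} is a lower semi-continuous function
$W:\R\to[1,\infty]$ with $x^k/W(x)\to0$ at infinity for every $k$. In this
generality $\|\cdot\|$ is a semi-norm. Passing to the completed quotient space
does not affect density, nor does the choice of scalars, so we take functions
in $C_W$ and polynomials to be real. For $h\in C_W$ the function $|h|/W$ is
upper semi-continuous and tends to zero at infinity. Hence it attains its
supremum on each non-empty closed set.

Write $1/(x-i)=f_1(x)+if_0(x)$, that is, $f_j(x)=x^j/(1+x^2)$.

\begin{lemma}\label{test}
If the closure $V$ of the polynomials contains $f_0$ and $f_1$, then $V=C_W$.
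\end{lemma}

\begin{proof}
Division by $1+x^2$ shows that $f_jP\in V$ for each polynomial $P$. Since
$\|f_jh\|\le\|h\|$, it follows that $f_jV\subset V$. So $V$ contains all
polynomials in $f_0,f_1$. After the substitution $x=\tan(\theta/2)$ these are
all trigonometric polynomials. By Weierstrass' theorem and $W\ge1$, $V$
contains the continuous functions of compact support, which are dense in $C_W$.
\end{proof}

\subsection{Lagrange's formula}
For a finite set $X\subset\R$ put
$$Q_X(z)=\prod_{x\in X}\frac{z-x}{\sqrt{1+x^2}},\qquad
S(X)=\sum_{x\in X}\frac{W(x)}{|Q_X'(x)|}.$$
Note that $|Q_X(i)|=1$. If $\deg P\le\#X$, then
\begin{equation}\label{lag}
\frac{P(z)}{Q_X(z)}=\kappa+\sum_{x\in X}\frac{P(x)}{Q_X'(x)(z-x)},
\end{equation}
where $\kappa$ is real, and $\kappa=0$ if $\deg P<\#X$. Consequently
\begin{align}
\sum_{x\in X}\frac{P(x)}{Q'_X(x)}&=0 &&\text{if }\deg P\le\#X-2,\label{zero}\\
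|P(z)|\,\Im z&\le\|P\|\,S(X)\,|Q_X(z)| &&\text{if }\deg P<\#X,\ \Im z>0,
\label{bound}
\end{align}
the latter whenever $S(X)<\infty$.

\subsection{Characteristic sequences}
The following definitions are those of \cite{P}. A \emph{sequence}
$\La=\{\la_k\}$ is an infinite subset of $\R$ without finite accumulation
points, numbered increasingly by consecutive integers so that $\la_k\ge0$
exactly when $k\ge0$. If $\La$ is bounded on one side, missing indices are
omitted from all sums. The sequence has \emph{zero density} if
$\#(\La\cap(-r,r))=o(r)$, and it is \emph{balanced} if
$\sum_{|k|<N}\la_k/(1+\la_k^2)$ has a finite limit as $N\to\infty$. The
\emph{characteristic sequence} of a balanced sequence of zero density is
$$p_j=\frac12\log(1+\la_j^2)+\frac12\lim_{N\to\infty}\sum_{0<|k-j|<N}
\log\frac{1+\la_k^2}{(\la_k-\la_j)^2}.$$
The $k$-th term equals $2\la_j\la_k/(1+\la_k^2)+O(\la_k^{-2})$. So the limit
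exists, and it does not change if the range of summation is centered at $0$
instead of $j$. In other words,
\begin{equation}\label{char}
e^{p_j}=\lim_{N\to\infty}\frac1{|Q'_{B_N}(\la_j)|},
\qquad B_N=\{\la_k:|k|<N\}.
\end{equation}

\begin{lemma}\label{order}
Let $\La$ have zero density and let $a_k=O(1/|\la_k|)$ as $|k|\to\infty$. If
$\sum_{|\la_k|<r}a_k\to s$ as $r\to\infty$, then $\sum_{|k|<N}a_k\to s$ as
$N\to\infty$.
\end{lemma}

\begin{proof}
Take $r=\min_{|k|\ge N}|\la_k|$. The two sums differ by fewer than $2N$ terms,
each $O(1/r)$, and $N/r\to0$ because the density is zero.
\end{proof}

\section{Weighted polynomial approximation}

\begin{theorem}[Poltoratski \cite{P}]\label{main}
For every weight $W$ the following are equivalent.
\begin{enumerate}
\item[(i)] Polynomials are not dense in $C_W$.
\item[(ii)] Some balanced sequence $\La=\{\la_k\}$ of zero density, with
characteristic sequence $\{p_k\}$, satisfies
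$$S(\La):=\sum_k W(\la_k)e^{p_k}<\infty.$$
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{char}, $S(\La)$ is the analog of $S(X)$ for an infinite set. In both
directions the proof consists of passing between the two.
\end{remark}

\section{Lemmas and proofs}

\subsection{Alternation}
This is Chebyshev's theorem. We include the usual proof because $W$ need not be
continuous.

\begin{lemma}\label{cheb}
Let $f\in C_W$ and $n\ge2$. Let $P$ minimize $E=\|f-P\|$ among polynomials of
degree at most $n-2$, and suppose that $E>0$. Then there are $n$ points at
which $(f-P)/W$ takes the values $\pm E$ with alternating signs.
\end{lemma}

\begin{proof}
Put $h=f-P$. The set $A=\{|h|/W=E\}$ is compact and non-empty, and $h\ne0$ on
$A$. If the claim fails, $h$ changes sign at most $n-2$ times along $A$.
Placing a zero in each of the corresponding gaps of $A$, we get a polynomial
$q$ of degree at most $n-2$ with $qh>0$ on $A$. Choose a bounded open set
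$G\supset A$ with $qh>0$ on $\overline G$. For small $\delta>0$ we have
$\max_{\overline G}|1-\delta q/h|<1$. Also $\sup_{\R\setminus G}|h|/W<E$, since
this supremum is attained. Hence $\|h-\delta q\|<E$ for small $\delta>0$, a
contradiction.
\end{proof}

\subsection{Estimates for the alternation sets}

\begin{lemma}\label{sets}
Suppose that polynomials are not dense in $C_W$. Then there are sets
$X_n\subset\R$ with $\#X_n=n$ $(n\ge2)$, a constant $C$, and a function $\e(r)$
decreasing to $0$ as $r\to\infty$, such that for all $n$
\begin{equation}\label{key}
S(X_n)\le C\qquad\text{and}\qquad
\Bigl|\sum_{x\in X_n}\frac1{x-ir}\Bigr|\le\e(r),\quad r\ge1.
\end{equation}
\end{lemma}

\begin{proof}
By lemma \ref{test}, one of $f_0,f_1$, call it $f$, is at a distance $d>0$ from
the polynomials. Let $P_n$ be a best approximation to $f$ of degree at most
$n-2$, and $E_n=\|f-P_n\|$. Then $d\le E_n\le\|f\|\le1$ and $\|P_n\|\le2$. Let
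$X_n$ be the set given by lemma \ref{cheb}, and $Q_n=Q_{X_n}$. Both $f-P_n$ and
$Q_n'$ alternate in sign on $X_n$. Therefore
\begin{equation}\label{sign}
\frac{f(x)-P_n(x)}{Q_n'(x)}=\pm E_n\frac{W(x)}{|Q_n'(x)|},\qquad x\in X_n,
\end{equation}
with the same sign for all $x$. Sum over $X_n$, and use \eqref{zero} and then
\eqref{lag} with $P=1$, $z=i$:
$$E_nS(X_n)=\Bigl|\sum_{x\in X_n}\frac{f(x)}{Q_n'(x)}\Bigr|
\le\Bigl|\sum_{x\in X_n}\frac{1}{Q_n'(x)(x-i)}\Bigr|=1.$$
So $S(X_n)\le C:=1/d$. Also $S(X_n)\ge1$, by \eqref{bound} with $P=1$, $z=i$.

Next we estimate $Q_n$ on the line $\ell=\{\Im z=1/2\}$ in terms of
$$M(z)=\sup\{|P(z)|:\ P\text{ is a polynomial},\ \|P\|\le1\}\ge1.$$
By \eqref{bound},
\begin{equation}\label{lower}
1\le2C|Q_n|\qquad\text{and}\qquad M\le2C\liminf_{n\to\infty}|Q_n|
\qquad\text{on }\ell.
\end{equation}
For an upper bound, consider $T=(1+x^2)(f-P_n)$. It is a real polynomial of
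degree at most $n$, and $|T(z)|\le3(1+|z|^2)M(z)$. Take imaginary parts in
\eqref{lag} for $T/Q_n$. By \eqref{sign} there is no cancellation, and
$|z-x|^2\le(1+|z|^2)(1+x^2)$. Thus for $z\in\ell$
$$\Bigl|\frac{T(z)}{Q_n(z)}\Bigr|\ge
\frac{E_n}2\sum_{x\in X_n}\frac{W(x)}{|Q_n'(x)|}\,\frac{1+x^2}{|z-x|^2}
\ge\frac{d}{2(1+|z|^2)}.$$
Together with \eqref{lower} this gives
\begin{equation}\label{two}
\bigl|\log|Q_n(z)|\bigr|\le U(z):=\log\bigl[6C(1+|z|^2)^2M(z)\bigr],
\qquad z\in\ell.
\end{equation}

Since the zeros of $Q_n$ are real, the Poisson formula holds above $\ell$:
\begin{equation}\label{poisson}
\log|Q_n(z)|=\frac1\pi\int_\ell\Im\frac1{\zeta-z}\,\log|Q_n(\zeta)|\,|d\zeta|,
\qquad\Im z>1/2.
\end{equation}
At $z=i$ it says that $\int\log|Q_n|\,d\omega=0$, where $\omega$ is the
probability measure $|d\zeta|/(2\pi|\zeta-i|^2)$ on $\ell$. By \eqref{lower}
and Fatou's lemma, $\int\log M\,d\omega\le\log2C$. Hence $U\in L^1(\omega)$.
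Now differentiate \eqref{poisson} and apply \eqref{two}:
$$\Bigl|\frac{Q_n'(ir)}{Q_n(ir)}\Bigr|
=\frac1\pi\Bigl|\int_\ell\frac{\log|Q_n(\zeta)|}{(\zeta-ir)^2}\,|d\zeta|\Bigr|
\le\frac1\pi\int_\ell\frac{U(\zeta)}{|\zeta-ir|^2}\,|d\zeta|=:\e(r).$$
The left side is the modulus of the sum in \eqref{key}, and $\e(r)$ decreases
to $0$ by dominated convergence.
\end{proof}

\subsection{Passing to the limit}
We write $X[r]=X\cap[-r,r]$.

\begin{lemma}\label{limit}
If sets $X_n$ are as in lemma \ref{sets}, then there is a balanced sequence
$\La$ of zero density with $S(\La)\le C$.
\end{lemma}

\begin{proof}
\emph{Tails.} The imaginary and real parts of the sum in \eqref{key} give
$$\sum_{x\in X_n}\frac r{x^2+r^2}\le\e(r),\qquad
\Bigl|\sum_{x\in X_n}\frac x{x^2+r^2}\Bigr|\le\e(r).$$
The fraction $x/(x^2+r^2)$ is within $r/(x^2+r^2)$ of $0$ when $|x|\le r$, and
of $1/x$ when $|x|>r$. Hence, for $r\ge1$,
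\begin{equation}\label{tails}
\#X_n[r]\le2r\e(r),\qquad
\sum_{x\in X_n,\,|x|>r}\frac1{x^2}\le2\e(r),\qquad
\Bigl|\sum_{x\in X_n,\,|x|>r}\frac1x\Bigr|\le2\e(r).
\end{equation}
Let $R\ge1$, $|z|\le R$ and $|x|\ge2R$. Then
$$\phi_z(x):=\log\frac{|z-x|}{\sqrt{1+x^2}}\qquad\text{satisfies}\qquad
\Bigl|\phi_z(x)+\frac{\Re z}x\Bigr|\le\frac{R^2+1/2}{x^2}.$$
So the sum of $\phi_z$ over $X_n\setminus X_n[r]$ has modulus at most
$5R^2\e(r)$ for $r\ge2R$. With $K=\exp(5R^2\e(r))$ we obtain
\begin{equation}\label{cut}
|Q_{X_n}(iR)|\le K|Q_{X_n[r]}(iR)|,\qquad
\sum_{x\in X_n[R]}\frac{W(x)}{|Q'_{X_n[r]}(x)|}\le KS(X_n)\le KC.
\end{equation}

\emph{The limit set.} By the first bound in \eqref{tails} and a diagonal
argument, a subsequence of the $X_n$ converges to a locally finite family
$\La$, which a priori may be finite or have repeated points. Convergence means
that, whenever $\pm r\notin\La$, the points of $X_n[r]$ listed in increasing
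order tend to those of $\La[r]$. Below we use only this subsequence and only
such radii $r,R$. By \eqref{tails}, $\#\La[r]=o(r)$.

No point of $\La$ is repeated: otherwise, for large $R$, a denominator in the
sum in \eqref{cut} would tend to $0$ as $n\to\infty$, while $W\ge1$. Suppose
that $\La$ has only $m\ge0$ points. Combine \eqref{bound} for $P=x^m$, $z=iR$
with \eqref{cut}, and let $n\to\infty$ and then $r\to\infty$. The result is
$R^{m+1}\le C\|x^m\|\,|Q_\La(iR)|=O(R^m)$, which fails for large $R$. So $\La$
is a sequence of zero density.

\emph{Summability.} By \eqref{tails} and Cauchy's criterion, the sums of $1/\la$
and of $1/\la^2$ over $\La[r]\setminus\{0\}$ converge as $r\to\infty$. Hence so
do the sums of $\la/(1+\la^2)$ over $\La[r]$ and of $\phi_{\la_j}(\la)$ over
$\La[r]\setminus\{\la_j\}$. Lemma \ref{order} now shows that $\La$ is balanced
and, in view of \eqref{char}, that $1/|Q'_{\La[r]}(\la_j)|\to e^{p_j}$. Let
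$n\to\infty$ in \eqref{cut}. As $W$ is lower semi-continuous,
$$\sum_{\la_j\in\La[R]}\frac{W(\la_j)}{|Q'_{\La[r]}(\la_j)|}\le KC.$$
Letting $r\to\infty$, so that $K\to1$, and then $R\to\infty$, we get
$S(\La)\le C$.
\end{proof}

\subsection{Removing end points}

\begin{lemma}\label{trim}
Let $\La$ be as in {\rm(ii)}, $c=\la_j\in\La$ and $m\ge2$. There is a set
$X\subset\La$ of $m$ points that contains $c$ and satisfies
$|Q'_X(c)|\,S(X)\le e^{-p_j}S(\La)$.
\end{lemma}

\begin{proof}
By a block we mean a finite set of consecutive points of $\La$ that contains
$c$. Let $A=\{\la_k:|k-j|<m\}$, and for a block $X$ put
$$\sigma(X)=\sum_{x\in X\cap A}W(x)\Bigl|\frac{Q_X'(c)}{Q_X'(x)}\Bigr|.$$
Since $A$ is finite, \eqref{char} gives $\sigma(B_N)<e^{-p_j}S(\La)$ for all
large $N$.

Let $X$ be a block with end points $a<b$. Removing $a$, if $a\ne c$, multiplies
the term at $x$ by $(x-a)/(c-a)$. Removing $b$, if $b\ne c$, multiplies it by
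$(b-x)/(b-c)$. If $a<c<b$, then
$$\frac{c-a}{b-a}\,\sigma(X\setminus\{a\})+
\frac{b-c}{b-a}\,\sigma(X\setminus\{b\})=\sigma(X),$$
so one of the two removals does not increase $\sigma$. If $c$ is an end point,
removing the other one multiplies each term by a number in $[0,1]$.

Starting from $B_N$ with $N$ large, we can therefore remove end points, without
increasing $\sigma$, until a block $X$ of $m$ points is left. This block lies
in $A$, so $\sigma(X)=|Q_X'(c)|\,S(X)$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of theorem \ref{main}]
Lemmas \ref{sets} and \ref{limit} show that (i) implies (ii).

Assume (ii) and fix $c=\la_j$. Let $g$ be a continuous function of compact
support that equals $1$ at $c$ and vanishes on the rest of $\La$. Given a
polynomial $P$, take $X$ from lemma \ref{trim} with $m\ge\deg P+2$. By
\eqref{zero},
$$1=\sum_{x\in X}\bigl(g(x)-P(x)\bigr)\frac{Q_X'(c)}{Q_X'(x)}
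\le\|g-P\|\,e^{-p_j}S(\La).$$
Thus $g$ is at a distance at least $e^{p_j}/S(\La)>0$ from the polynomials.
\end{proof}

\section{Corollaries}

Nothing in this section is used above, and we claim no novelty for the
statements.

\subsection{A criterion with finite sets}
The following is a polynomial form of de Branges' condition, of the kind
introduced by Bakan \cite{B2}.

\begin{corollary}
Polynomials fail to be dense in $C_W$ exactly when $S(X)$ stays bounded along
some family of arbitrarily large finite sets $X$.
\end{corollary}

\begin{proof}
Necessity is part of lemma \ref{sets}. Conversely, if $P_0,P_1$ have degree at
most $\#X-2$ and $S(X)<\infty$, then \eqref{lag} and \eqref{zero} give
$$1=\Bigl|\sum_{x\in X}\frac{(f_1-P_1)(x)+i(f_0-P_0)(x)}{Q_X'(x)}\Bigr|
\le S(X)\bigl(\|f_0-P_0\|+\|f_1-P_1\|\bigr).$$
So $f_0$ and $f_1$ cannot both be limits of polynomials.
\end{proof}

\subsection{De Branges' theorem}
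The harder half of de Branges' theorem, in the form given in \cite{SY}, can be
read off from our argument.

\begin{corollary}
If polynomials are not dense in $C_W$, there is a real transcendental entire
function $F$ of zero exponential type, with only real simple zeros, such that
$\sum_{F(\la)=0}W(\la)/|F'(\la)|<\infty$.
\end{corollary}

\begin{proof}
The sequence $\La$ built in lemma \ref{limit} has zero density, and
$\sum_{0<|\la|<r}1/\la$ converges as $r\to\infty$. By Lindel\"of's theorem
\cite[lecture 5]{L}, under these two conditions
$\lim_{r\to\infty}\prod_{0<|\la|<r}(1-z/\la)$ is entire of zero exponential
type. Let $F$ be this limit, multiplied by $z$ if $0\in\La$. The partial
products of $F$ are constant multiples of the polynomials $Q_{\La[r]}$, whence
$|F'(\la_j)|=|F(i)|e^{-p_j}$. The sum therefore equals $S(\La)/|F(i)|$.
\end{proof}

\end{document}
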